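\documentclass[a4paper,12pt]{article}

\usepackage[top=3.0cm,bottom=3.0cm,left=2.25cm,right=2.25cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=false, pdfborder={0 0 0}]{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{prob}[lem]{Problem}
\newtheorem{claim}[lem]{\indent Claim}
\DeclareMathOperator{\dist}{dist}
\newcommand{\cC}{\mathcal{C}}

\begin{document}
\title{The structure of graphs with no even path\\ between equal-degree vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\ell\ge 4$ be even. Continuing work on a question of Erd\H{o}s and Hajnal, Chen, Liu and Zeng showed that the half graph is the densest large graph of even order in which no path of length $\ell$ has endpoints of equal degree. We describe all graphs with this property, with no assumption on their density. Every such graph on $n$ vertices becomes a disjoint union of half graphs and isolated vertices after $O(\sqrt{\ell}\,n^{3/2})$ edges are added or deleted. If the maximum degree is $\Delta$, then $O(\ell n\sqrt{\Delta})$ changes suffice, provided that antiregular components are also allowed. For each fixed $\ell$, both bounds are best possible up to a constant factor. As consequences, we obtain stability for the half graph, show that the average degree is at most $\Delta/2+O(\ell\sqrt\Delta)$, and find that for fixed $\ell$ there are $2^{n^{3/2+o(1)}}$ such graphs.
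\end{abstract}

\section{Introduction}

By the pigeonhole principle, the degrees of a graph with more than one vertex cannot all be different. Where the vertices of a repeated degree lie in the graph is a more delicate matter. The following question dates from 1991.

\begin{prob}[Erd\H{o}s and Hajnal \cite{E91}]\label{EH}
Must a graph with $2n+1$ vertices and $n^2+n+1$ edges have a path of length three whose two ends have the same degree?
\end{prob}

The answer is yes. Chen and Ma \cite{CM} proved this for $n\ge 600$, and Liu and Zeng \cite{LZ25} treated the smaller values.

Call a graph \emph{$\ell$-path irregular} if the two ends of every path of length $\ell$ have different degrees. This notion was introduced, for connected graphs, by Alavi, Boals, Chartrand, Erd\H{o}s and Oellermann \cite{ABCEO}; we do not require connectivity. The case $\ell=2$ gives the highly irregular graphs of Alavi, Chartrand, Chung, Erd\H{o}s, Graham and Oellermann \cite{ACCEGO}. Chen and Ma \cite{CM} asked for the largest size $p_\ell(n)$ of an $\ell$-path irregular graph of order $n$. For odd $\ell\ge5$ and large $n$, their conjecture that $p_\ell(2n+1)=n^2+n$ was proved by Liu and Zeng \cite{LZ26} for $\ell=5$ and by Zhao, Wang and Lu \cite{ZWL} in general. A short proof of the asymptotic bound for $\ell\ge6$ was found by Attwa, Az\'ocar Carvajal, Boyadzhiyska, Pierron and Taraz \cite{Attwa}.

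For even lengths the relevant example is the \emph{half graph} $H_m$. It has vertices $u_1,\dots,u_m$ and $v_1,\dots,v_m$, and its edges are the pairs $u_iv_j$ with $i+j>m$. The degrees within each part are distinct, so $H_m$ is $\ell$-path irregular for every even $\ell$. The following theorem answered questions from \cite{CM} and \cite{Attwa}.

\begin{thm}[Chen, Liu and Zeng \cite{CLZ}]\label{CLZ}
Fix an even $\ell\ge4$, and let $m$ be large. Among the $\ell$-path irregular graphs of order $2m$, only $H_m$ has $\binom{m+1}{2}$ or more edges.
\end{thm}

These extremal results concern the densest $\ell$-path irregular graphs. We ask what all the others look like. For even $\ell\ge4$, it turns out that half graphs are essentially the only way to build a dense example.

\begin{thm}\label{main}
There is an absolute constant $C$ such that, for every even $\ell\ge4$, every $\ell$-path irregular graph on $n$ vertices can be turned into a disjoint union of half graphs and isolated vertices by adding and deleting at most $C\sqrt{\ell}\,n^{3/2}$ edges.
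\end{thm}

Any such union is itself $\ell$-path irregular. Hence Theorem~\ref{main} characterizes these graphs up to $o(n^2)$ edges whenever $\ell=o(n)$.

A similar description holds for sparse graphs. The \emph{antiregular graph} $A_r$ has vertex set $\{1,\dots,r\}$, and distinct $i,j$ are adjacent when $i+j>r$. Thus $A_1$ is a single vertex, and for $r\ge2$ exactly two vertices of $A_r$ have the same degree (see \cite{BC}).

\begin{thm}\label{sparse}
There is an absolute constant $C$ such that, for every even $\ell\ge4$, every $\ell$-path irregular graph with $n$ vertices and maximum degree $\Delta$ can be turned into a disjoint union of half graphs and antiregular graphs, of maximum degree at most $\Delta$, by adding and deleting at most $C\ell n\sqrt{\Delta}$ edges.
\end{thm}

We do not know whether the antiregular graphs can be left out of Theorem~\ref{sparse}. The next result shows that, for each fixed $\ell$, the error terms in both theorems have the right order.

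\begin{thm}\label{sharp}
For all integers $n\ge\Delta\ge16$, there is a graph with $n$ vertices and maximum degree at most $\Delta$ that is $\ell$-path irregular for every even $\ell\ge4$ and differs in at least $n\sqrt\Delta/256$ edges from every disjoint union of half graphs and antiregular graphs.
\end{thm}

We record three consequences.

\begin{cor}\label{cor}
Let $\ell\ge4$ be even.
\begin{enumerate}[label=(\alph*)]
\item An $\ell$-path irregular graph with maximum degree $\Delta$ has average degree at most $\Delta/2+O(\ell\sqrt\Delta)$.
\item If $k\ge0$, then an $\ell$-path irregular graph with $n$ vertices and at least $n^2/8-k$ edges differs in $O(k+\sqrt\ell\,n^{3/2})$ edges from a copy of $H_{\lfloor n/2\rfloor}$.
\item For $n\ge16$, the number of $\ell$-path irregular graphs on $n$ labelled vertices is at least $2^{n^{3/2}/256}$ and at most $2^{O(\sqrt\ell\,n^{3/2}\log n)}$.
\end{enumerate}
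\end{cor}

Part (a) is a degree version of the Erd\H{o}s--Hajnal problem that does not involve the order of the graph, and copies of $H_\Delta$ show that its main term is sharp. Part (b) is a stability form of Theorem~\ref{CLZ}; we do not reprove the exact value given there.

No other length behaves in this way. Doubling each vertex of $H_m$ and replacing each edge by either of the two corresponding perfect matchings always gives a $2$-path irregular graph. A bipartite graph whose parts share no degree is $\ell$-path irregular for every odd $\ell$. Each construction yields $2^{\Omega(n^2)}$ graphs, whereas only $2^{o(n^2)}$ graphs are within $o(n^2)$ edges of a union of half graphs.

The structure in Theorem~\ref{main} is also not the result of any forbidden subgraph. The following statement is known for $\ell=2$ \cite{ACCEGO} and for odd $\ell$ \cite{ABCEO}, and we supply the remaining lengths.

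\begin{prop}\label{universal}
For every even $\ell\ge4$, every graph is an induced subgraph of a connected $\ell$-path irregular graph.
\end{prop}

The proof of Theorem~\ref{main} rests on two counts. The first is a count of paths of length two. It shows that most neighborhoods are almost nested, and it gives Theorem~\ref{sparse}. However, it cannot tell a half graph from an antiregular graph, which violates the hypothesis at only one pair of vertices. The second count is an exact pigeonhole argument on the neighborhoods of two adjacent vertices, and it rules out large antiregular pieces.

Two ideas are taken from \cite{CLZ}: lengthening paths inside a core of a neighborhood (Lemma~3.7 there), and using neighbors of equal degree that belong to a single large-degree vertex (Lemma~3.4 there). Our exact count extends the observation in \cite{ACCEGO} that, when $\ell=2$, a vertex of maximum degree has a neighbor of every positive degree up to its own. The pivots in Lemma~\ref{model} are in the spirit of the clustering algorithm of Ailon, Charikar and Newman \cite{ACN}.

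\medskip

\noindent\textbf{Notation}. We write $[r]=\{1,\dots,r\}$. In a graph $G$ with vertex set $V$ and $e(G)$ edges, $N(v)$ is the neighborhood of $v$, $N[v]=N(v)\cup\{v\}$, and $d(v)=|N(v)|$. The word \emph{degree} refers to $G$ unless another graph is named. For graphs $G,G'$ on the same vertex set, put $\dist(G,G')=|E(G)\mathbin{\triangle}E(G')|$. A \emph{cherry} is an ordered triple $(x,y,z)$ of distinct vertices with $xy,yz\in E(G)$. A neighbor of $v$ is \emph{repeated at $v$} if another neighbor of $v$ has the same degree. A \emph{forbidden path} is a path of length $\ell$ whose ends have the same degree. All implicit constants are absolute.

\section{Preliminary lemmas}

In this section $G$ is an arbitrary graph on $n$ vertices. The first lemma is the usual greedy construction of paths.

\begin{lem}\label{greedy}
Let $X,Y\subseteq V$, not necessarily disjoint, and let $k\ge1$. There is a set $X'\subseteq X$ with the following properties.
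\begin{enumerate}[label=(\alph*)]
\item $\sum_{x\in X\setminus X'}|N(x)\cap Y|\le k(|X|+|Y|)$.
\item If $x\in X'$, $j\ge0$ is even, and $F\subseteq V\setminus\{x\}$ satisfies $j+|F|\le k$, then $G[(X\cup Y)\setminus F]$ contains a path of length $j$ from $x$ to a vertex of $X$.
\end{enumerate}
\end{lem}

\begin{proof}
Form a bipartite graph on disjoint copies of $X$ and $Y$, joining two copies when the original vertices are adjacent. Repeatedly delete a vertex of current degree at most $k$, and let $X'$ be what remains of $X$. At most $k(|X|+|Y|)$ edges are deleted, which gives (a). For (b), walk from $x$ in the remaining graph. At each step there are more than $k$ choices, and at most $j+|F|$ of them are copies of vertices that lie in $F$ or have already been used.
\end{proof}

A \emph{selection} assigns to each vertex $x$ a set $P(x)$ of vertices whose degrees are pairwise distinct and lie in $[d(x)-1]$. Put $P[x]=P(x)\cup\{x\}$. A cherry $(x,y,z)$ is \emph{stray} if $d(z)\le d(x)$ and $z\notin P(x)$. Let $\rho(x)$ be the number of stray cherries starting at $x$. For $i\in[d(x)-1]$, define
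\[
\sigma_i(x):=
\begin{cases}
|N(z)\setminus N(x)|, & \text{if some } z\in P(x) \text{ has degree } i,\\
i, & \text{otherwise,}
\end{cases}
\]
and let $\sigma(x):=\sum_i\sigma_i(x)$. So $\sigma(x)$ is small when $P(x)$ contains vertices of almost all smaller degrees and their neighborhoods lie almost inside $N(x)$. In a half graph, taking $P(x)$ to be the vertices of smaller degree in the part of $x$ gives $\rho=\sigma=0$.

\begin{lem}\label{count}
Every selection satisfies $\sum_x\sigma(x)\le\sum_x\rho(x)$.
\end{lem}

\begin{proof}
Each path of length two gives at least one cherry $(x,y,z)$ with $d(z)\le d(x)$, so there are at least $\sum_y\binom{d(y)}2$ such cherries. The number of them starting at $x$ is
\[
\rho(x)+\sum_{z\in P(x)}|N(z)\cap N(x)|=\rho(x)+\binom{d(x)}2-\sigma(x).
\]
Summing over $x$ gives the result.
\end{proof}

\begin{lem}\label{model}
Let $\tau\ge1$, and suppose that $G$ has a selection with at most $n\tau^2$ stray cherries. Then there is a disjoint union $M$ of half graphs and antiregular graphs on $V$ such that $\Delta(M)\le\Delta(G)$ and $\dist(G,M)=O(n\tau)$.
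\end{lem}

\begin{proof}
We divide the proof into three steps.

\medskip
\noindent\textbf{Step 1.} \emph{Grouping the vertices.}

Call $x$ \emph{good} if $d(x)>0$ and $\sigma(x)+\rho(x)\le\tau d(x)$. By Lemma~\ref{count}, the degrees of the other vertices sum to at most $2n\tau$. Go through the good vertices in non-increasing order of degree, and make a vertex a \emph{pivot} if at least half of its neighbors are adjacent to no earlier pivot. Let $p_1,p_2,\dots$ be the pivots in order. Then $\sum_jd(p_j)\le2n$, and so
\begin{equation}\label{pivots}
\sum_j\bigl(\sigma(p_j)+\rho(p_j)\bigr)\le2n\tau.
\end{equation}
Let $L(v)$ be the least $j$ with $v\in P[p_j]$, and let $R(v)$ be the least $j$ with $v\in N(p_j)$, whenever these exist.

An \emph{arc} is an ordered pair $(z,y)$ of adjacent vertices. It is \emph{aligned} if $L(z)$ and $R(y)$ exist and are equal. It is \emph{lost} if $j=R(y)$ exists, $d(z)\le d(p_j)$ and $z\notin P[p_j]$. In the latter case $(p_j,y,z)$ is a stray cherry, so at most $\sum_j\rho(p_j)$ arcs are lost.

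Consider an arc $(z,y)$ that is not aligned. Suppose first that $L(z)=j$ exists. If $y\in N(p_j)$, then $R(y)<j$ and the arc is lost. The arcs of this kind with $y\notin N(p_j)$ number at most $\sum_j\sigma(p_j)$ in total. Suppose next that $L(z)$ does not exist. Then $z$ is not a pivot, so either $z$ is not good or more than half of the arcs starting at $z$ are lost. By \eqref{pivots}, the number of arcs that are not aligned is therefore at most
\[
2n\tau+\sum_j\sigma(p_j)+2\sum_j\rho(p_j)\le6n\tau.
\]

Put $W_{jh}:=\{v:L(v)=j,\ R(v)=h\}$. These sets are disjoint. The degrees within $W_{jh}$ are distinct, because $W_{jh}\subseteq P[p_j]$. Call an edge \emph{fine} if it joins $W_{jh}$ to $W_{hj}$ for some $j,h$, possibly equal. An edge with both arcs aligned is fine, so at most $6n\tau$ edges are not fine.

\medskip
\noindent\textbf{Step 2.} \emph{Filling in missing degrees.}

Let $\widehat W_{jh}$ be the set of vertices with more than half of their neighbors in $W_{hj}$. These sets are also disjoint. Choose $U_{jh}\subseteq\widehat W_{jh}$ containing exactly one vertex of each degree that occurs in $\widehat W_{jh}$. Call $v$ \emph{clean} if, for some $j,h$, it lies in $W_{jh}\cap\widehat W_{jh}$ and is the only vertex of its degree in $\widehat W_{jh}$. Such a vertex belongs to $U_{jh}$.

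Call a vertex \emph{loose} if at most half of its edges are fine. The degrees of the loose vertices sum to at most $24n\tau$. Every vertex of $\widehat W_{jh}\setminus W_{jh}$ is loose. A vertex that is neither loose nor clean lies in some $W_{jh}\cap\widehat W_{jh}$, and so it has the same degree as a vertex of $\widehat W_{jh}\setminus W_{jh}$. Different such vertices correspond to different loose vertices. Hence the degrees of the vertices that are not clean sum to at most $48n\tau$.

Let $G'$ be the spanning subgraph formed by the fine edges with two clean ends. Every edge of $G'$ joins some $U_{jh}$ to $U_{hj}$. Put
\[
\mu(v):=d(v)-d_{G'}(v),\qquad s(v):=\sqrt{\sigma(v)},\qquad \theta(v):=3s(v)+2\mu(v).
\]
By the bounds above, Lemma~\ref{count} and the Cauchy--Schwarz inequality,
\begin{equation}\label{sums}
\sum_v\mu(v)=O(n\tau),\qquad\sum_vs(v)\le n\tau,\qquad\sum_v\theta(v)=O(n\tau).
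\end{equation}
For $v\in U_{jh}$, let $r(v)$ be the number of vertices of $U_{jh}$ of degree at most $d(v)$. Clearly $r(v)\le d(v)$.

\begin{claim}\label{ranks}
If $x\in U_{jh}$, then $r(x)\ge d(x)-\theta(x)$. Moreover, all but at most $\theta(x)$ of the clean vertices of $U_{jh}$ with degree less than $d(x)$ belong to $P(x)$.
\end{claim}

\begin{proof}
If $x$ is not clean, then $\mu(x)=d(x)$ and there is nothing to prove. Let $x$ be clean. At most $s(x)$ values of $i$ have $\sigma_i(x)>s(x)$. So all but at most $\theta(x)$ values $i\in[d(x)-1]$ satisfy
\[
i>2s(x)+2\mu(x)\qquad\text{and}\qquad\sigma_i(x)\le s(x).
\]
For such an $i$, some $z\in P(x)$ has degree $i$, and $z$ has at least $i-s(x)-\mu(x)>i/2$ neighbors in $W_{hj}$. Thus $z\in\widehat W_{jh}$. Therefore $U_{jh}$ contains a vertex of degree $i$, and if that vertex is clean then it is $z$.
\end{proof}

\noindent\textbf{Step 3.} \emph{The graph $M$.}

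For each $j\le h$, name the sets $U_{jh}$ and $U_{hj}$ as $X$ and $Y$ so that $|X|\le|Y|$. Join distinct $x\in X$ and $y\in Y$ in $M$ when $r(x)+r(y)>|Y|$. If $j<h$, this gives $H_{|X|}$ together with isolated vertices. If $j=h$, it gives $A_{|X|}$. All other vertices are isolated in $M$. For $v\in X\cup Y$ we have $d_M(v)\le r(v)\le d(v)$, so $\Delta(M)\le\Delta(G)$.

Each $x\in X$ satisfies $d_M(x)\ge r(x)-1\ge d_{G'}(x)-\theta(x)-1$ by Claim~\ref{ranks}. Summing and using \eqref{sums}, we get
\begin{equation}\label{edges}
e(G)-e(M)\le O(n\tau).
\end{equation}

Now let $xy\in E(M)\setminus E(G)$ with $x\in X$ and $y\in Y$, and put $k:=r(x)+r(y)-|Y|\ge1$. The vertex $y$ has at least $r(y)-\mu(y)$ clean neighbors in $X$. None of them is $x$, and at most $|Y|-r(x)$ of them have larger degree than $x$. By Claim~\ref{ranks}, it follows that
\[
|N(y)\cap P(x)|\ge k-\mu(y)-\theta(x).
\]
On the other hand, $\sum_{y\notin N(x)}|N(y)\cap P(x)|\le\sigma(x)$. So for fixed $x$, at most $s(x)$ of these vertices $y$ have $|N(y)\cap P(x)|>s(x)$. Each of the other pairs $xy$ satisfies
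\[
k\le2\mu(y)\qquad\text{or}\qquad k\le2\theta(x)+2s(x).
\]
The value $k$ and either one of $x,y$ determine the other. Hence
\[
|E(M)\setminus E(G)|\le\sum_v\bigl(2\mu(v)+2\theta(v)+3s(v)\bigr)=O(n\tau).
\]
Since $\dist(G,M)=2|E(M)\setminus E(G)|+e(G)-e(M)$, the lemma follows from \eqref{edges}.
\end{proof}

\section{Proof of main results}

Throughout this section, $\ell\ge4$ is even and $G$ is an $\ell$-path irregular graph with $n$ vertices and maximum degree $\Delta\ge1$.

\subsection{Stray cherries}

\begin{lem}\label{stray}
The graph $G$ has a selection with at most $9\ell^2n\Delta$ stray cherries.
\end{lem}

\begin{proof}
Fix $i\in[\Delta]$. Let $V_i$ be the set of vertices of degree $i$, let $B_i$ be the set of vertices with at least $2\ell$ neighbors in $V_i$, and put $m_i:=\sum_{y\in B_i}|N(y)\cap V_i|$. Apply Lemma~\ref{greedy} with $X=V_i$, $Y=B_i$ and $k=\ell$. There is no forbidden path, so $X'=\emptyset$. Hence $m_i\le\ell|V_i|+\ell|B_i|\le\ell|V_i|+m_i/2$, that is,
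\begin{equation}\label{mi}
m_i\le2\ell|V_i|.
\end{equation}

Let $Q_i$ be the set of vertices $x\notin V_i$ with the following property: for every $F\subseteq V\setminus\{x\}$ with $|F|\le\ell$ and $|F\cap V_i|\le1$, there is a cherry $(x,y,z)$ with $y\notin V_i\cup F$ and $z\in V_i\setminus F$. No path of length $\ell-4$ in $G-V_i$ has both ends in $Q_i$. Indeed, we could extend such a path by two edges at one end and then at the other, and obtain a forbidden path. (For $\ell=4$ both extensions start at the same vertex.) Lemma~\ref{greedy} with $X=Q_i$, $Y=V\setminus V_i$ and $k=\ell$ now gives
\begin{equation}\label{Qi}
\sum_{x\in Q_i}|N(x)\setminus V_i|\le2\ell n.
\end{equation}

For each $x\notin V_i\cup Q_i$, fix a set $F_{x,i}$ for which the property fails. If $i<d(x)$ and $F_{x,i}$ contains a vertex of $V_i$, put this vertex into $P(x)$. Doing so for every $i$ defines a selection. We count the stray cherries $(x,y,z)$ in four groups, writing $i=d(z)$.
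\begin{itemize}
\item Those with $y\in B_i$. By \eqref{mi}, there are at most $\Delta\sum_im_i\le2\ell n\Delta$.
\item Those with $y\notin B_i$ and $i\in\{d(x),d(y)\}$. There are at most $n\Delta$ choices of $(x,y)$ and then at most $4\ell$ choices of $z$.
\item Those with $y\notin B_i\cup V_i$ and $x\in Q_i$. By \eqref{Qi}, there are at most $\Delta\cdot2\ell n\cdot2\ell$.
\item The remaining ones. Here $x\notin V_i\cup Q_i$ and $y\notin B_i\cup V_i$. As the cherry is stray, $z\notin F_{x,i}$, and hence $y\in F_{x,i}$. So there are at most $n\Delta\cdot\ell\cdot2\ell$.
\end{itemize}
The total is at most $(6\ell+6\ell^2)n\Delta\le9\ell^2n\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sparse}]
Combine Lemma~\ref{stray} with Lemma~\ref{model}, taking $\tau=3\ell\sqrt\Delta$.
\end{proof}

\subsection{Cores and hubs}

We turn to Theorem~\ref{main}. It is trivial if $n<\ell$, so assume that $n\ge\ell$, and set
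\[
t:=\bigl\lceil3\sqrt{\ell n}\,\bigr\rceil\ge12.
\]
For each vertex $v$, let the \emph{core} $K(v)\subseteq N(v)$ be the set $X'$ given by Lemma~\ref{greedy} with $X=N(v)$, $Y=V\setminus\{v\}$ and $k=\ell+6$.

\begin{lem}\label{core}
The following statements hold for every vertex $v$.
\begin{enumerate}[label=(\alph*)]
\item The degrees of the vertices in $N(v)\setminus K(v)$ sum to at most $t^2$.
\item If $y\in K(v)$, $j\in[\ell]$ is odd, and $F\subseteq V\setminus\{y,v\}$ has size at most $6$, then there is a $y$--$v$ path of length $j$ avoiding $F$.
\item No vertex of $K(v)$ is repeated at $v$.
\item Suppose that $z\ne v$ has at least three neighbors in $K(v)$. Then $d(z)\ne d(v)$, and $d(z)\ne d(z')$ for every $z'\notin\{v,z\}$ with a neighbor in $N(v)\setminus\{z\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By Lemma~\ref{greedy}(a), the sum is at most $2(\ell+6)n+n\le9\ell n\le t^2$.

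(b) Lemma~\ref{greedy}(b) gives a path of length $j-1$ in $G-v-F$ from $y$ to $N(v)$. Append $v$.

(c) If $y\in K(v)$ and $y'\in N(v)\setminus\{y\}$, then (b) gives a path $y\cdots vy'$ of length $\ell$.

(d) For any $y\in N(z)\cap K(v)$, part (b) gives a path $zy\cdots v$ of length $\ell$. So $d(z)\ne d(v)$. Now let $y'\in N(v)\setminus\{z\}$ be adjacent to $z'$, and choose $y\in N(z)\cap K(v)$ different from $y'$ and $z'$. Then (b), with $j=\ell-3$, gives a path $zy\cdots vy'z'$ of length $\ell$.
\end{proof}

\begin{lem}\label{stray2}
The graph $G$ has a selection with at most $2nt^2$ stray cherries.
\end{lem}

\begin{proof}
Let $P(v)$ consist of the vertices of degree less than $d(v)$ with at least three neighbors in $K(v)$. By Lemma~\ref{core}(d), this is a selection. At most $t^2$ cherries $(v,y,z)$ have $y\notin K(v)$. If $(v,y,z)$ is stray, then $z$ has at most two neighbors in $K(v)$, again by Lemma~\ref{core}(d). Thus $\rho(v)\le t^2+2n\le2t^2$.
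\end{proof}

Call $v$ a \emph{hub} if at least $t$ of its neighbors are repeated at $v$. Let $N^*(v)$ be the set of vertices in $K(v)$ that are not hubs.

\begin{lem}\label{hubs}
The following statements hold.
\begin{enumerate}[label=(\alph*)]
\item Every hub has two neighbors of the same degree $i$, for some $i\le t$.
\item Every vertex is adjacent to at most $2t$ hubs.
\item If $v$ is not a hub, then $v$ has at most $s+t$ neighbors of degree at most $s$, for every $s\ge0$. Moreover, $|N(v)\setminus N^*(v)|\le5t$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By Lemma~\ref{core}(a) and (c), the degrees of the repeated neighbors of a vertex sum to at most $t^2$. A hub has at least $t$ such neighbors.

(b) Fix $v$. A hub has degree at least $t$, so at most $t$ hubs lie in $N(v)\setminus K(v)$. Let $y\in K(v)$ be a hub. All but at most two of its repeated neighbors $z$ satisfy $z\ne v$ and $d(z)=d(z')$ for some $z'\in N(y)\setminus\{v,z\}$. By Lemma~\ref{core}(d), each such $z$ has at most two neighbors in $K(v)$. Hence $K(v)$ contains at most $2n/(t-2)\le t$ hubs.

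(c) At most $s$ neighbors of degree at most $s$ are not repeated, and fewer than $t$ are repeated. Finally, a vertex of $N(v)\setminus N^*(v)$ is a hub, or has degree less than $t$, or has degree at least $t$ and lies outside $K(v)$. These three kinds contain at most $2t$, $2t$ and $t$ vertices, respectively.
\end{proof}

\subsection{Large degree vertices}

Set $T:=500t$, and call a vertex \emph{light} if its degree is at most $T$. Let $\Gamma$ be the subgraph of $G$ induced by the vertices that are neither light nor hubs. This subsection is devoted to the following lemma.

\begin{lem}\label{bipartite}
Every component of $\Gamma$ that contains a vertex $v$ with $d(v)\ge2T$ is bipartite.
\end{lem}

\begin{proof}
Let $\cC$ be the vertex set of such a component, and let $D:=\max_{v\in\cC}d(v)\ge2T$. If $v\in\cC$, then every neighbor of $v$ is light, is a hub, or lies in $\cC$. So Lemmas~\ref{core}(c) and~\ref{hubs} give, for every $v\in\cC$,
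\begin{equation}\label{star}
\text{the vertices of $N^*(v)$ have distinct degrees in $[D]$, and } |N^*(v)|\ge d(v)-5t,
\end{equation}
and
\begin{equation}\label{gammadeg}
|N_\Gamma(v)|\ge d(v)-T-3t.
\end{equation}
Call $w\in\cC$ \emph{high} if $d(w)\ge D-90t$.

\begin{claim}\label{nested}
Let $v\in\cC$ and let $w$ be high. Suppose that $v$ and $w$ have a common neighbor $y$ with $y\in K(w)$ or $w\in K(y)$. Then $|N(v)\setminus N(w)|\le101t$.
\end{claim}

\begin{proof}
We may assume that $v\ne w$. Let $z\in N^*(v)\setminus N[w]$ and $z'\in N^*(w)\setminus\{v,y\}$. By Lemma~\ref{core}(b), there is a $y$--$w$ path of length $\ell-3$ avoiding $z$, $v$ and $z'$. Then $zvy\cdots wz'$ has length $\ell$, and so $d(z)\ne d(z')$. By \eqref{star}, at most $95t+2$ values are left for $d(z)$, and each is taken at most once. Hence $|N(v)\setminus N(w)|\le5t+1+(95t+2)\le101t$.
\end{proof}

For a high vertex $w$, define
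\[
S(w):=\{v\in\cC:|N(v)\cap N(w)|\ge6t\}.
\]
We call these sets \emph{classes}. Note that $w\in S(w)$.

\begin{claim}\label{classes}
The following statements hold.
\begin{enumerate}[label=(\alph*)]
\item Two classes are equal or disjoint. In particular, a class containing a high vertex $w$ is $S(w)$.
\item The vertices of a class have distinct degrees.
\item Let $w$ be high and let $v\in S(w)\setminus\{w\}$. For every even $j\in[\ell]$ and every set $F$ of at most five other vertices, there is a $v$--$w$ path of length $j$ avoiding $F$.
\item If $x\in\cC$ and $d(x)\ge D-85t$, then $N_\Gamma(x)$ is contained in a single class.
\end{enumerate}
\end{claim}

\begin{proof}
By Lemma~\ref{hubs}(c), each $v\in S(w)$ has at least $t\ge12$ neighbors in $K(w)$. Thus (b) follows from Lemma~\ref{core}(d). For (c), choose $y\in N(v)\cap K(w)$ outside $F$, and apply Lemma~\ref{core}(b) to obtain a $y$--$w$ path of length $j-1$ avoiding $F\cup\{v\}$.

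By Claim~\ref{nested}, each $v\in S(w)$ also satisfies $|N(v)\setminus N(w)|\le101t$. If $v\in S(w)\cap S(w')$, then $|N(w)\cap N(w')|\ge d(v)-202t\ge6t$, and so $w'\in S(w)$. Every $v'\in S(w')$ then has at most $202t$ neighbors outside $N(w)$, and therefore lies in $S(w)$. By symmetry, $S(w)=S(w')$. This proves (a).

For (d), let $w$ have the largest degree in $N^*(x)$. By \eqref{star}, $d(w)\ge d(x)-5t$, so $w$ is high. Claim~\ref{nested} with $y=x$ shows that $N_\Gamma(x)\subseteq S(w)$.
\end{proof}

Let $i\in[T]$. A vertex is an \emph{$i$-fork} if it is not light and has two neighbors of degree $i$. A \emph{fork} is an $i$-fork for some $i\in[T]$. By Lemma~\ref{hubs}(a), every hub that is not light is a fork. A vertex of $\cC$ is a \emph{double $i$-fork} if it is not a fork and two of its neighbors are $i$-forks. Such a vertex is the middle of a path of length four with ends of degree $i$, so double forks exist only when $\ell\ge6$. A vertex of $\cC$ is \emph{plain} if it is neither a fork nor a double fork.

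\begin{claim}\label{forks}
Let $i\in[T]$, and let $v$ and $w$ be distinct high vertices.
\begin{enumerate}[label=(\alph*)]
\item If $v$ and $w$ lie in the same class and $v$ is an $i$-fork, then $w$ has no neighbor of degree $i$.
\item If $v$ and $w$ lie in the same class, $v$ is a double $i$-fork and $w$ is not a fork, then no neighbor of $w$ is an $i$-fork.
\item If $v$ and $w$ are adjacent, $d(w)\ge D-85t$ and $w$ has a neighbor of degree $i$, then no vertex of $N(v)\setminus\{w\}$ is an $i$-fork.
\end{enumerate}
\end{claim}

\begin{proof}
In each case we assume the contrary and find a forbidden path. The vertices of degree $i$ are light, so they differ from all forks and from all vertices of $\cC$.

(a) Choose distinct $c\in N(v)$ and $c'\in N(w)$ of degree $i$. Claim~\ref{classes}(c) gives a path $cv\cdots wc'$ of length $\ell$.

(b) Here $\ell\ge6$. Choose distinct $i$-forks $h\in N(v)$ and $h'\in N(w)$. They differ from $v$ and $w$, which are not forks. Choose distinct $c\in N(h)$ and $c'\in N(h')$ of degree $i$. Claim~\ref{classes}(c), with $j=\ell-4$, gives a path $chv\cdots wh'c'$ of length $\ell$.

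(c) Let $h\in N(v)\setminus\{w\}$ be an $i$-fork, and choose distinct $c\in N(w)$ and $c'\in N(h)$ of degree $i$. If $\ell=4$, take the path $cwvhc'$. If $\ell\ge6$, use \eqref{gammadeg} to choose $x\in N_\Gamma(w)\setminus\{v,h\}$. Then $x\in S(v)$ by Claim~\ref{classes}(a) and (d). Claim~\ref{classes}(c), with $j=\ell-4$, gives a path $cwx\cdots vhc'$ of length $\ell$.
\end{proof}

\begin{claim}\label{plain}
If $x\in\cC$ and $d(x)\ge D-s$, where $s$ is an integer with $0\le s\le21t$, then $x$ has a plain neighbor of degree at least $D-3s-21t$.
\end{claim}

\begin{proof}
Let $w$ have the largest degree in $N^*(x)$. Then $d(w)\ge D-s-5t$ and $N_\Gamma(x)\subseteq S(w)$.

For each high fork in $N_\Gamma(x)\setminus\{w\}$, choose an $i$ for which it is an $i$-fork. By Claim~\ref{forks}(a), these values are distinct, and none is the degree of a neighbor of $w$. By \eqref{star}, there are at most $s+10t$ of them.

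Do the same for the high double forks in $N_\Gamma(x)$. Their values are distinct by Claim~\ref{forks}(b), and none is the degree of a neighbor of $x$ by Claim~\ref{forks}(c). So there are at most $s+5t$ of them.

Thus at most $2s+15t+1$ high neighbors of $x$ are not plain. By \eqref{star}, the $2s+15t+2$ vertices of largest degree in $N^*(x)$ have degree at least $D-3s-21t\ge D-84t$. They are all high, so one of them is plain.
\end{proof}

Let $a$ be a plain vertex of largest degree, and let $b$ be a plain neighbor of $a$ of largest degree. Applying Claim~\ref{plain} first to a vertex of degree $D$ and then to $a$, we see that these vertices exist and
\[
d(a)\ge D-21t,\qquad d(a)\ge d(b)\ge D-84t.
\]
Put $X:=S(a)$ and $Y:=S(b)$. By Claim~\ref{classes}, $N_\Gamma(a)\subseteq Y$ and $N_\Gamma(b)\subseteq X$. We do not yet know that $X\ne Y$. The next claim is the exact count.

\begin{claim}\label{slots}
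The set $N_\Gamma(b)$ contains a vertex of degree $i$ whenever $T<i\le d(a)$. The set $N_\Gamma(a)$ contains a vertex of degree $i$ whenever $T<i\le d(b)$.
\end{claim}

\begin{proof}
Consider the $d(a)+d(b)$ \emph{slots} $(a,i)$ for $i\in[d(a)]$ and $(b,i)$ for $i\in[d(b)]$. Assign a slot to each $u\in N(b)$ by the first rule that applies.
\begin{enumerate}[label=(R\arabic*)]
\item If $u$ is light, or if $u\in\cC$ and $d(u)\le d(a)$, assign $(a,d(u))$.
\item If $u$ is a fork, choose $i$ such that it is an $i$-fork, and assign $(b,i)$.
\item Otherwise $u$ is not a hub, so $u\in\cC$ and $d(u)>d(a)$. By the choice of $a$, the vertex $u$ is not plain. So it is a high double $i$-fork for some $i$. Assign $(a,i)$.
\end{enumerate}
Assign slots to the vertices of $N(a)$ by the same rules with $a$ and $b$ interchanged; now (R3) uses the choice of $b$. A vertex in both neighborhoods is treated twice. Altogether we make $d(a)+d(b)$ assignments.

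We show that no slot is assigned twice. The two kinds of slots are handled in the same way, so consider $(a,i)$. It can be assigned from $N(b)$ by (R1) or (R3), and from $N(a)$ by (R2). There are six cases.
\begin{itemize}
\item (R1) twice. If $i\le T$, then $b$ is a fork, although it is plain. If $i>T$, then two vertices of $X$ have the same degree, contrary to Claim~\ref{classes}(b).
\item (R2) twice. Then $a$ is a double fork, although it is plain.
\item (R1) and (R2). Then $b$ has a neighbor of degree $i$, and $a$ is adjacent to an $i$-fork, which cannot be $b$. This contradicts Claim~\ref{forks}(c) with $v=a$ and $w=b$.
\item (R1) and (R3). Then $b$ has a neighbor of degree $i$ and is adjacent to a high double $i$-fork $u$. This contradicts Claim~\ref{forks}(c) with $v=u$ and $w=b$.
\item (R2) and (R3). Then $X$ contains a high double $i$-fork $u$, and $a$ is adjacent to an $i$-fork. This contradicts Claim~\ref{forks}(b) with $v=u$ and $w=a$.
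\item (R3) twice. Then $X$ contains two high double $i$-forks, contrary to Claim~\ref{forks}(b).
\end{itemize}
Hence every slot is assigned. A slot with $i>T$ can be assigned only by (R1), and only to a vertex of $\cC$.
\end{proof}

Since $T<d(b)\le d(a)$, Claim~\ref{slots} gives a vertex of degree $d(b)$ in $N_\Gamma(b)\subseteq X$. This vertex is not $b$, so $b\notin X$ by Claim~\ref{classes}(b). Therefore $X$ and $Y$ are disjoint.

It remains to show that every neighbor in $\Gamma$ of a vertex of $X$ lies in $Y$, and vice versa. The argument uses only that $d(a),d(b)\ge D-84t$, so it is symmetric. Let $x\in X$ and $z\in N_\Gamma(x)$. We may assume that $x\ne a$. Also $z\ne a$, because $N_\Gamma(a)\subseteq Y$.

Suppose that $d(z)\le d(b)$. By Claim~\ref{slots}, some $z'\in N_\Gamma(a)\subseteq Y$ has the same degree as $z$. In particular, $z'\ne x$. If $z\ne z'$, then Claim~\ref{classes}(c) gives a forbidden path $zx\cdots az'$. So $z=z'\in Y$.

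Suppose that $d(z)>d(b)$. By Claim~\ref{classes}(d), $N_\Gamma(z)$ lies in one class. This class contains $x$, so it is $X$. By \eqref{gammadeg}, $|N_\Gamma(z)|\ge T-87t$. The degrees in $X$ are distinct, so at most $84t$ vertices of $X$ have degree greater than $d(a)$, and all the others lie in $N(b)$ by Claim~\ref{slots}. Hence $|N(z)\cap N(b)|\ge T-171t\ge6t$, and $z\in Y$.

As $\Gamma[\cC]$ is connected, it follows that $\cC=X\cup Y$ and that $(X,Y)$ is a bipartition.
\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemmas~\ref{stray2} and~\ref{model}, there is a disjoint union $M$ of half graphs and antiregular graphs with $\dist(G,M)=O(nt)$.

Delete from $G$ every edge that meets a hub or a vertex of degree less than $2T$. By Lemma~\ref{hubs}(b), this removes at most $2tn+2Tn$ edges. By Lemma~\ref{bipartite}, the remaining graph $B$ is bipartite. Thus $\dist(M,B)=O(nt)$.

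Let $A_{r_1},A_{r_2},\dots$ be the antiregular graphs in the union $M$. The graph $A_r$ contains a clique on $q=\lceil r/2\rceil$ vertices, and a bipartite graph misses at least $\binom q2-q^2/4\ge r^2/16-r/2$ edges of this clique. Hence
\[
\sum_jr_j^2\le16\dist(M,B)+8n=O(nt).
\]
Delete all edges of these antiregular graphs from $M$. The result is a disjoint union of half graphs and isolated vertices, and its distance from $G$ is $O(nt)=O(\sqrt\ell\,n^{3/2})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(a) A half graph or antiregular graph of maximum degree at most $\Delta$ has average degree at most $(\Delta+1)/2$. Now apply Theorem~\ref{sparse}.

(b) Let $M$ be the graph given by Theorem~\ref{main}, and let $H_m$ be its largest half graph, with $m=0$ if there is none. Then $e(M)\le(m+1)n/4$, and so
\[
n(n-2m)\le8k+8\dist(G,M)+2n.
\]
Since $H_m$ is an induced subgraph of $H_{\lfloor n/2\rfloor}$, we can turn $M$ into $H_{\lfloor n/2\rfloor}$, with one isolated vertex if $n$ is odd, by changing only pairs that meet the other $n-2m$ vertices.

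(c) There are $n^{O(n)}$ disjoint unions of half graphs and isolated vertices on $[n]$. Each is within distance $K$ of at most $n^{2K}$ graphs, for any integer $K\ge0$. So Theorem~\ref{main} gives the upper bound. The lower bound is proved in the next section.
\end{proof}

\section{Constructions}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $s:=\lfloor\sqrt\Delta/4\rfloor$ and $N:=4s^2$. We first build a bipartite graph $J$ on $16s^2$ vertices. Start with vertices $x_0,\dots,x_{N-2}$ and $y_1,\dots,y_N$, and join $x_p$ to $y_j$ when $j>p$. The $x_p$ have the distinct degrees $N,N-1,\dots,2$, and $y_j$ has degree $\min\{j,N-1\}$.

For each $r\in[s]$ and each $p$ with $r^2-r+1\le p\le N-r^2+r-2$, replace the edge $x_py_{p+r}$ by $x_py_{p+1-r}$. The degrees of the $x_p$ do not change. For fixed $r$, the degree of $y_j$ rises by one when $(r-1)^2<j\le r^2$, falls by one when $N-r^2\le j<N-(r-1)^2$, and is otherwise unchanged. Next, add a vertex $h$ adjacent to all $y_j$ with $j>s^2$. Now $y_j$ has degree $j+1$ for $j<3s^2$ and degree $j$ for $j\ge3s^2$. Finally, attach $N$ new leaves to each of $h$ and $y_{3s^2}$, so that both have degree greater than $N$.

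In $J$, two vertices in the same part have equal degree only if they are leaves with a common neighbor. Hence $J$ is $\ell$-path irregular for every even $\ell\ge4$. Let $G$ consist of $q:=\lfloor n/(16s^2)\rfloor$ disjoint copies of $J$ together with isolated vertices. Its maximum degree is at most $16s^2\le\Delta$.

For $s^2\le p<3s^2$, the vertex $x_p$ is adjacent exactly to the $y_j$ with $p-s<j\le p$ or $j>p+s$. Split these $2s^2$ indices into $s^2$ pairs of the form $\{p,p+s\}$. For each pair,
\begin{itemize}
\item the $s$ vertices $y_j$ with $p-s<j\le p$ are adjacent to $x_p$ but not to $x_{p+s}$;
\item the $s$ vertices $y_j$ with $p<j\le p+s$ are adjacent to $x_{p+s}$ but not to $x_p$;
\item the vertices $y_j$ with $j>p+2s$, of which there are at least $s$, are adjacent to both.
\end{itemize}
In a disjoint union of half graphs and antiregular graphs, two vertices with a common neighbor have nested neighborhoods, once the two vertices themselves are ignored. So any such union differs from $G$ in at least $s$ pairs between $\{x_p,x_{p+s}\}$ and the $y_j$. Its distance from $G$ is therefore at least
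\[
qs^3\ge\frac{ns}{32}\ge\frac{n\sqrt\Delta}{256}.\qedhere
\]
\end{proof}

To finish the proof of Corollary~\ref{cor}(c), take $\Delta=n$ in this construction. For each pair $\{p,p+s\}$ in each copy of $J$ and each $r\in[s]$, we may exchange the edges $x_py_{p+1-r}$ and $x_{p+s}y_{p+r}$ for the non-edges $x_py_{p+r}$ and $x_{p+s}y_{p+1-r}$. These $qs^3$ exchanges involve disjoint sets of vertex pairs, and they preserve the degrees, the bipartition and the leaves. Every subset of them therefore gives an $\ell$-path irregular graph, and we obtain at least $2^{n^{3/2}/256}$ such graphs.

\begin{proof}[Proof of Proposition~\ref{universal}]
Write $\ell=2k$, and let $F$ be the given graph. By adding a vertex adjacent to all others, we may assume that $F$ is connected. Let its vertex set be $[q]$. We attach a rooted tree to each vertex of $F$. Every vertex receives a \emph{type} in $[q]$ and a \emph{level} in $[k]$, and the vertex $i$ of $F$ has type $i$ and level $1$. Process the vertices one at a time as follows.
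\begin{itemize}
\item A vertex of type $i$ and level $j<k$ receives children of type $i$ and level $j+1$. It receives so many that its degree exceeds $q$ and the degrees of all vertices processed before it.
\item A vertex of type $i$ and level $k$ receives $i-1$ children of level $1$, one of each type less than $i$. Its degree is then $i$.
\end{itemize}
Along a descending path the type drops once every $k$ steps, so the process terminates.

Suppose that distinct vertices $u$ and $u'$ have the same degree. Then they have level $k$ and the same type $i$. Let $w$ and $w'$ be their ancestors at distance $k-1$, which have level $1$ and type $i$. If $w=w'$, then the only $u$--$u'$ path has length at most $2k-2$.

If $w\ne w'$, then neither is a descendant of the other. So every $u$--$u'$ path consists of two paths of length $k-1$ and a $w$--$w'$ path. One of $w$ and $w'$, say $w$, is not in $F$. The $w$--$w'$ path leaves $w$ through its parent, which has type greater than $i$ and has no neighbor of type $i$ other than $w$. Hence this path has length at least $3$, and the $u$--$u'$ path has length at least $2k+1$.
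\end{proof}

\end{document}
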